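\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\title[Elliptic threefolds]{Minimal model theory for elliptic
threefolds beyond Fujiki's class $\mathcal C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct good minimal models for all compact complex threefolds
of algebraic dimension two and non-negative Kodaira dimension. No
K\"ahler condition is imposed. Besides bimeromorphic maps, the
construction uses a surgery that replaces a Hopf surface by a curve.
We determine exactly when this surgery is needed.
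\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

An elliptic threefold is a compact complex threefold that is
bimeromorphic to a fibration in elliptic curves over a surface.
Every threefold of algebraic dimension two is of this kind, with a
projective base. The minimal model theory for log surfaces in
Fujiki's class $\mathcal C$, due to Fujino \cite{fujino-C}, applies
to such a base. The threefold itself need not be in class
$\mathcal C$, and then it may have no good minimal model in its
bimeromorphic class (see Example \ref{ex9.1}). Our main theorem says
that the minimal model program of the base still lifts to the
threefold if one more kind of step is allowed.

\begin{thm}[Minimal model theory for elliptic threefolds]
\label{thm1.1}
Let $X$ be a three-dimensional compact complex manifold that is
bimeromorphic to an elliptic fibration over a surface in Fujiki's
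class $\mathcal C$. Then there is a commutative diagram
$$
\xymatrix{
X\ar@{-->}[r] & X_0\ar[d]_{f_0}\ar@{.>}[r]^{\psi_0}
& X_1\ar[d]_{f_1}\ar@{.>}[r]^{\psi_1} & \cdots\ar@{.>}[r]^-{\psi_{k-1}}
& X_k=:X^*\ar[d]^{f_k}\\
& S_0\ar[r]_{\varphi_0} & S_1\ar[r]_{\varphi_1}
& \cdots\ar[r]_-{\varphi_{k-1}} & S_k=:S^*
}
$$
in which $X\dashrightarrow X_0$ is bimeromorphic and the following
hold.
\begin{itemize}
\item[(a)] The lower row is a minimal model program of klt log
surfaces $(S_i,\Delta_i)$ in class $\mathcal C$. The morphism
$\varphi_i$ contracts a curve $C_i\simeq\mathbb P^1$ to a point $t_i$.
\item[(b)] $X_i$ is a compact threefold with log terminal
singularities, $f_i$ is an equidimensional elliptic fibration, and
$K_{X_i}\sim_{\mathbb Q}f_i^*(K_{S_i}+\Delta_i)$.
\item[(c)] $\psi_i$ is a biholomorphic map from the complement of the
surface $f_i^{-1}(C_i)$ onto the complement of the curve
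$f_{i+1}^{-1}(t_i)$. Either $\psi_i$ extends to a bimeromorphic map,
or $f_i^{-1}(C_i)$ is bimeromorphic to a Hopf surface.
\item[(d)] These maps identify the canonical rings of
$X,X_0,\ldots,X^*$.
\end{itemize}
There are two possibilities for $X^*$.
\begin{itemize}
\item[(i)] If $\kappa(X)\geq0$, then $K_{X^*}$ is semi-ample.
\item[(ii)] If $\kappa(X)=-\infty$, then there is a Mori fiber space
$S^*\to B$, and $-K_{X^*}$ is the pull-back of a $\mathbb Q$-line
bundle on $S^*$ that is ample over $B$.
\end{itemize}
\end{thm}

In the second case of (c) we call $\psi_i$ a {\em Hopf step}. It is
never meromorphic, since a bimeromorphic map of threefolds cannot
contract a non-algebraic surface.

\begin{cor}[Good minimal models]\label{cor1.2}
Let $X$ be a three-dimensional compact complex manifold with
$a(X)\geq2$ and $\kappa(X)\geq0$. For example, $X$ may be any compact
complex threefold with $\kappa(X)\geq2$. Then there is a compact log
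terminal threefold $X^*$ with the same canonical ring as $X$ such that
$K_{X^*}$ is semi-ample and the complement of finitely many curves in
$X^*$ is biholomorphic to a Zariski open subset of a bimeromorphic
model of $X$.
\end{cor}

Hopf surfaces are the only obstruction to the classical statement.

\begin{thm}[Bimeromorphic good minimal models]\label{thm1.3}
Let $X$ be as in Theorem \ref{thm1.1} with $\kappa(X)\geq0$. The
following are equivalent.
\begin{itemize}
\item[(1)] $X$ is bimeromorphic to a compact threefold with canonical
singularities and semi-ample canonical divisor.
\item[(2)] No prime divisor in the stable base locus of $K_X$ is
bimeromorphic to a Hopf surface.
\item[(3)] No Hopf step occurs in Theorem \ref{thm1.1}.
\end{itemize}
\end{thm}

The surgery also exists without an elliptic fibration, and in every
dimension. The next theorem is its counterpart of Grauert's
contraction theorem.

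\begin{thm}[Contraction of Hopf hypersurfaces]\label{thm1.4}
Let $X$ be a complex manifold of dimension $n+1\geq3$, and let
$H\subset X$ be a smooth hypersurface isomorphic to
$(\mathbb C^n\setminus0)/\langle\gamma\rangle$, where $\gamma$ is an
automorphism of $\mathbb C^n$ contracting to $0$. Assume that the
normal bundle of $H$ is
$$
\bigl((\mathbb C^n\setminus0)\times\mathbb C\bigr)/
\langle(\gamma,\beta)\rangle
\quad\text{with } \beta\in\mathbb C,\ |\beta|>1.
$$
Then there are a complex manifold $X^+$, an elliptic curve
$\Gamma\subset X^+$, and a biholomorphic map
$X\setminus H\simeq X^+\setminus\Gamma$ under which neighborhoods of
$H$ correspond to neighborhoods of $\Gamma$.
\end{thm}

Good minimal models of K\"ahler threefolds were constructed in
\cite{hp} and \cite{chp}. For recent work in higher dimensions, see
\cite{hx} and \cite{hl}. All of it takes place in class $\mathcal C$.
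Outside this class, Moriwaki proved that the canonical ring of a
threefold is finitely generated, and Wilson showed that this fails in
dimension four (see \cite[Example 6.4 and Remark 6.7]{fujino-some}).
So a model as in Corollary \ref{cor1.2} cannot exist for all
fourfolds with $\kappa\geq0$. We do not settle the case of
non-elliptic threefolds with $a(X)\leq1$. For these we have only
Theorem \ref{thm1.4}.

We rely on the theory of elliptic fibrations developed by Kodaira,
Ueno, Fujita \cite{fujita}, and Nakayama \cite{nakayama-local},
\cite{nakayama-global}. The closest earlier work is
\cite{nakayama-global}, where Ueno's extension problem is answered
and logarithmic transformations are defined in any dimension (see
also \cite{fujimoto}). Our key result, Theorem \ref{thm5.1}, is an
extension theorem of the same kind, and we prove it by the
cohomological method of Kodaira and Nakayama. The minimal model
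program forces us to work at a singular point of the base and with an
arbitrary discriminant. We show that the obstruction there is removed
by the negativity of the canonical divisor. Surgeries exchanging a
Hopf surface and an elliptic curve were used by Kato \cite{kato} and
Tsuji \cite{tsuji} to construct examples, starting from explicit
neighborhoods. Theorem \ref{thm1.4} does not require the neighborhood
of $H$ to be linearizable.

The paper is arranged as follows. Section \ref{sec2} recalls known
results. Section \ref{sec3} constructs relatively minimal models.
Section \ref{sec4} gives a criterion for extending an elliptic
fibration projectively across a point, and Section \ref{sec5}
verifies it. Theorems \ref{thm1.1} and \ref{thm1.3} are proved in
Sections \ref{sec6} and \ref{sec7}. Section \ref{sec8}, which is
independent of the others, proves Theorem \ref{thm1.4}. Section
\ref{sec9} is an appendix with two examples.

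We use the terminology of \cite{kollar-mori}. A germ $(T,t)$ is
represented by a Stein space, which we shrink around $t$ whenever
necessary.

\section{Preliminaries}\label{sec2}

\begin{defn}[Elliptic fibrations]
An {\em elliptic fibration} $f\colon X\to S$ is a proper surjective
morphism with connected fibers from a normal threefold to a normal
surface whose general fiber is an elliptic curve. We write
$X_U=f^{-1}(U)$. We call $f$ {\em Moishezon} if it is bimeromorphic
over $S$ to a projective morphism, and {\em locally Moishezon} if this
holds locally on $S$. The {\em degree} of a line bundle on $X$ is its
degree on a general fiber.

A holomorphic $m$-canonical form $\sigma$ on a dense Zariski open
subset of $X$ is {\em integrable} if $|\sigma\wedge\bar\sigma|^{1/m}$
has finite mass over every compact subset of $S$.
\end{defn}

\begin{lem}\label{lem2.2}
An equidimensional elliptic fibration is locally Moishezon.
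\end{lem}

\begin{proof}
Take a point $x$ of a fiber and a germ of a hypersurface that meets
the fiber only at $x$. Over a small open set $U$ this germ defines a
closed surface $A\subset X_U$, finite over $U$. On a resolution of
$X_U$, the sections of $\mathcal O(3A)$ embed the general fiber.
\end{proof}

\begin{defn}[Prepared fibrations]
A locally Moishezon elliptic fibration $f\colon X\to S$ between
manifolds is {\em prepared} if it is smooth outside a simple normal
crossing divisor $D=\sum D_i$ and $f^{-1}(D)$ is a simple normal
crossing divisor.
\end{defn}

\begin{lem}\label{lem2.4}
Let $g\colon X\to T$ be an elliptic fibration, where $X$ is smooth and
$T$ is compact or a germ $(T,t)$. There are modifications
$\mu\colon S\to T$ and $\widetilde X\to X$ such that $g$ induces a
prepared fibration $\widetilde X\to S$, and every prime divisor of
$\widetilde X$ that maps to a point of $S$ is exceptional over $X$.
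For a germ we may assume that $\mu^{-1}(t)$ is a curve contained
in $D$.
\end{lem}

\begin{proof}
Flatten $g$ by \cite{hironaka}, and take a log resolution $S$ of the
new base and of the preimage of the discriminant (and of $t$). The
normalized main component $X'$ of $X\times_TS$ is equidimensional over
$S$. Let $\widetilde X$ be a log resolution of $X'$ that is an
isomorphism over $S\setminus D$, and apply Lemma \ref{lem2.2}. A
divisor lying over a point of $S$ is exceptional over $X'$.
\end{proof}

We collect the known facts that we need. For projective $f$, see
\cite{fujita} and \cite[Section 3]{nakayama-local}; the statement on
$R^1f_*\mathbb Q$ follows from the decomposition theorem \cite{saito}.
All the statements are local on $S$ and do not depend on the smooth
bimeromorphic model of $X$. So they hold for prepared fibrations.

\begin{thm}\label{thm2.5}
Let $f\colon X\to S$ be prepared, let
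$j\colon S\setminus D\hookrightarrow S$ be the inclusion, and put
$\lambda:=f_*\omega_{X/S}$.
\begin{itemize}
\item[(1)] $\lambda$ is invertible,
$R^1f_*\mathcal O_X\simeq\lambda^{-1}$, and
$R^1f_*\mathbb Q\simeq j_*j^*R^1f_*\mathbb Q$.
\item[(2)] The $J$-invariant is a morphism $J\colon S\to\mathbb P^1$,
and
$$
\lambda^{12}\simeq J^*\mathcal O(1)\otimes
\mathcal O_S\Bigl(\sum12\delta_iD_i\Bigr),
$$
where $\delta_i\in[0,1)$ depends only on the Kodaira type over a
general point of $D_i$.
\item[(3)] Let $m_i$ be the multiplicity of the fiber over a general
point of $D_i$. Then $\delta_i=0$ if $m_i>1$. For sufficiently
divisible $m$,
$$
(f_*\omega_X^m)^{**}=(\omega_S\otimes\lambda)^m\otimes
\mathcal O_S\Bigl(m\sum\bigl(1-\tfrac1{m_i}\bigr)D_i\Bigr).
$$
\item[(4)] Let $s_i$ be local equations of the $D_i$. The squared
Hodge norm of a local generator of $\lambda$ is
$O\bigl(\prod|s_i|^{-2\delta_i-\varepsilon}\bigr)$ for every
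$\varepsilon>0$.
\end{itemize}
\end{thm}

For a general point $p\in\mathbb P^1$, put
\begin{equation}\label{eq2.1}
\Delta:=\sum\bigl(\delta_i+1-\tfrac1{m_i}\bigr)D_i+\tfrac1{12}J^*p.
\end{equation}
Then $(S,\Delta)$ is klt and
$(f_*\omega_X^m)^{**}\simeq\mathcal O_S(m(K_S+\Delta))$. By (3), (4),
and Fubini's theorem, the local sections of this sheaf are integrable.

We use two results on surfaces from \cite{fujino-C}.

\begin{thm}[{\cite[Theorems 1.1 and 11.1]{fujino-C}}]\label{thm2.6}
{\em(1)} A $\mathbb Q$-factorial log surface in class $\mathcal C$ has
a minimal model program. Each step contracts a smooth rational curve.
It ends with a Mori fiber space or with a pair whose log canonical
divisor is semi-ample.

{\em(2)} Let $\mu\colon S\to T$ be a resolution of a normal surface
germ with exceptional curves $E_j$. Let $\mathcal L$ be a line bundle
that is numerically equivalent over $T$ to $K_S+\sum b_jE_j+N$, where
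$0\leq b_j<1$ and $N$ is $\mu$-nef. Then $R^1\mu_*\mathcal L=0$.
\end{thm}

Finally, a compact surface contracted by a bimeromorphic map of
threefolds is Moishezon. Indeed, by Chow's lemma \cite{hironaka} it
has a model that is projective over a compact curve or a point.

\section{Standard fibrations}\label{sec3}

The following is a log terminal variant of a notion in
\cite{nakayama-local}.

\begin{defn}[Standard fibrations]
An elliptic fibration $g\colon Y\to T$ is {\em standard} if it is
locally projective and equidimensional, $Y$ is log terminal, the
singular locus of $Y$ lies over a discrete set, and $\omega_Y^{[m]}$
is the pull-back of a line bundle on $T$ for some $m>0$.
\end{defn}

\begin{lem}[Existence]\label{lem3.2}
Let $h\colon Z\to(T,t)$ be a Moishezon elliptic fibration with $Z$
smooth. Let $\sigma$ be an $m$-canonical form that is holomorphic over
$T\setminus t$ and integrable on $Z$. Assume that $\sigma^k$ generates
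$h_*\omega_Z^{km}$ on $T\setminus t$ for all $k\geq1$. Then $h$ is
bimeromorphic over $T$ to a standard fibration $Y\to T$ on which
$\sigma$ generates $\omega_Y^{[m]}$.
\end{lem}

\begin{proof}
We may assume that $h$ is projective, that $F:=h^{-1}(t)_{\rm red}$ is
a simple normal crossing divisor, and that all other fibers are
curves. Integrability implies that $\sigma$ has poles of order less
than $m$ along $F$. For a small rational $\varepsilon>0$, we thus have
$$
K_Z+(1-\varepsilon)F\sim_{\mathbb Q}
N:=\tfrac1m\operatorname{div}\sigma+(1-\varepsilon)F\geq0,
\qquad F\subset\Supp N.
$$
The divisor $N$ is vertical. For each curve $\Gamma\subset T$, some
prime divisor dominating $\Gamma$ is not in $\Supp N$. Otherwise a
power of $\sigma$ would be divisible by an equation of $\Gamma$ near a
general point of $\Gamma$.

Run the minimal model program for the klt pair $(Z,(1-\varepsilon)F)$
over a neighborhood of $t$. Its steps exist by
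\cite{fujino-analytic}, and it terminates in dimension three
(\cite{kawamata}; see also \cite{dh}). It contracts only components of
$N$. On the output $Y$, the transform $N_Y$ is nef over $T$. Zariski's
lemma, applied over a disc transversal to $\Gamma$, shows that no
component of $N_Y$ dominates $\Gamma$. So $N_Y$ lies over $t$. We
restrict it to a general relatively very ample surface and obtain
$N_Y=0$ from the negativity lemma.

Hence $Y\to T$ is equidimensional, $Y$ is log terminal, and $\sigma$
generates $\omega_Y^{[m]}$. Over $T\setminus t$ there was no boundary,
so the singularities there are terminal and hence isolated. They
disappear when we shrink $T$.
\end{proof}

In the next lemma the map is not assumed to be meromorphic over $t$.

\begin{lem}[Uniqueness]\label{lem3.3}
Let $g\colon Y\to(T,t)$ and $g'\colon Y'\to(T,t)$ be elliptic
fibrations, with $g'$ projective. Assume that over $T\setminus t$ both
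total spaces are smooth and their canonical bundles have degree zero
on every curve in a fiber. Then a bimeromorphic map
$\psi\colon Y_{T\setminus t}\dashrightarrow Y'_{T\setminus t}$ over
$T\setminus t$ becomes an isomorphism after shrinking $T$.
\end{lem}

\begin{proof}
We may assume that the fibers over $T\setminus t$ are curves. By the
negativity lemma, $\psi$ is an isomorphism outside analytic sets of
dimension at most one. The total transform of a point of indeterminacy
of $\psi^{\pm1}$ consists of components of these sets that lie in a
fiber. So $\psi$ is an isomorphism over the complement of a discrete
subset $P$ of $T\setminus t$.

Let $H'$ be $g'$-ample, and let $H$ be the corresponding line bundle
on $Y_{T\setminus t}$. After shrinking $T$, the morphism $g$ is smooth
outside finitely many branches $\Gamma$ through $t$, and the
normalization of $g^{-1}(\Gamma\setminus t)$ is smooth over
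$\Gamma\setminus t$. Thus every component of a fiber over
$T\setminus t$ deforms to a component of a fiber over a point outside
$P$. It follows that $H$ has positive degree on all these components,
so $H$ is relatively ample. The relative section rings of $H$ and $H'$
agree. Hence $\psi$ is an isomorphism.
\end{proof}

\begin{lem}\label{lem3.4}
Let $f\colon X\to S$ be prepared, with $S$ compact. Then $f$ is
bimeromorphic over $S$ to a standard fibration $f_0\colon X_0\to S$
such that $\omega_{X_0}^{[m]}=f_0^*\bigl((f_*\omega_X^m)^{**}\bigr)$
for sufficiently divisible $m$.
\end{lem}

\begin{proof}
By Theorem \ref{thm2.5} and Lemma \ref{lem3.2}, such models exist over
the members $U_a$ of a finite open cover. Choose a cover by open sets
$U_a'\Subset U_a$. By Lemma \ref{lem3.3}, the bimeromorphic maps
between the models are isomorphisms over $U_a'\cap U_b'$ outside a
finite set. Delete each point of this set from all but one of the
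$U_a'$ containing it. The models then glue.
\end{proof}

\section{Projective extensions}\label{sec4}

In this section $g\colon X\to(T,t)$ is an elliptic fibration with $X$
smooth. It factors as $g=\mu\circ f$, where $\mu\colon S\to T$ is a
resolution that is an isomorphism over $T\setminus t$. A circle
denotes restriction to a sufficiently small dense Zariski open subset
$T^\circ$ of $T$.

\begin{lem}\label{lem4.1}
There are $a,b\in\mathcal O(T)$ such that the family of cubics
$W\subset T\times\mathbb P^2$ given by $v^2=u^3+au+b$ has the following
properties.
\begin{itemize}
\item[(1)] $W^\circ$ is the Jacobian fibration of $X^\circ$.
\item[(2)] Let $U\subset S$ be open and let $L$ be a line bundle of
degree $d>0$ on $X_U$. Then the map
$x\mapsto[\mathcal O(dx)\otimes L^{-1}]\in W^\circ$ is meromorphic on
$X_U$.
\end{itemize}
\end{lem}

\begin{proof}
Divide a non-zero $3$-form on $X$ by a meromorphic $2$-form on $T$ to
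get a relative $1$-form $\omega$. For $x\in X^\circ$, there are unique
functions $u,v$ on the fiber through $x$, with poles of orders $2$ and
$3$ at $x$ only, that satisfy an equation $v^2=u^3+au+b$ and
$du/v=\omega$.

Let $P$ be a resolution of the main component of $X\times_TX$, let
$p\colon P\to X$ be a projection, and let $\Theta$ be the strict
transform of the diagonal. Locally on $X$, one obtains $u,v,a,b$ from
sections of the coherent sheaves $p_*\mathcal O(2\Theta)$ and
$p_*\mathcal O(3\Theta)$ by the usual reduction to Weierstrass form.
This uses only field operations. So $u,v$ are meromorphic on $P$, and
$a,b$ are meromorphic on $X$. As $a$ and $b$ are constant on general
fibers, they descend to $T$. After rescaling $\omega$, they are
holomorphic. This proves (1), and shows that the difference map
$(x,y)\mapsto x-y\in W^\circ$ is meromorphic on $P$.

For (2), we may assume that $L=\mathcal O(A)$ with $A\geq0$. The map
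is $x\mapsto\sum(x-y_l)$, where $y_1+\cdots+y_d$ is the divisor cut out
by $A$ on the fiber. The points $(x,y_1,\ldots,y_d)$ form a dense
subset of a union of irreducible components of
$X_U\times_UA\times_U\cdots\times_UA$. The sum is meromorphic there,
because the addition on $W$ is given by rational formulas. By the
proper mapping theorem, the graph of our map has analytic closure.
\end{proof}

\begin{lem}[Extension criterion]\label{lem4.2}
Assume that $R^1g_*\mathcal O_X^*$ has a section $\ell$ of degree
$d>0$ over $T\setminus t$. Then there is a projective elliptic
fibration $Z\to T$ that is bimeromorphic to $X$ over $T\setminus t$.
If the map
$$
\phi\colon X^\circ\to W^\circ,\qquad
x\mapsto[\mathcal O(dx)\otimes\ell^{-1}]
$$
is meromorphic on the whole of $X$, then $g$ is Moishezon.
\end{lem}

\begin{proof}
The map $\phi$ is an unramified cover of degree $d^2$. By the theorem
of Grauert and Remmert \cite{gr}, it extends to a finite morphism
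$\nu\colon Z\to W$ with $Z$ normal. Then $Z$ is projective over $T$.
By Lemma \ref{lem4.1}, $\phi$ is meromorphic over $T\setminus t$.
There, the closure of the graph of $X^\circ\simeq Z^\circ$ is an
irreducible component of the preimage of the graph of $\phi$ under
$\mathrm{id}\times\nu$. So it is analytic. The same argument works
over $T$ if $\phi$ is meromorphic on $X$.
\end{proof}

\section{Contraction theorem for elliptic fibrations}\label{sec5}

The following theorem produces the steps of our program.

\begin{thm}\label{thm5.1}
Let $(T,t)$ be a smooth point or a rational singularity of a surface,
and let $g\colon X\to T$ be an elliptic fibration with $X$ smooth.
Assume that every holomorphic $3$-form defined over a punctured
neighborhood of $t$ extends across $g^{-1}(t)$. Then there is a
projective elliptic fibration $Z\to T$ that is bimeromorphic to $X$
over $T\setminus t$.
\end{thm}

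\begin{proof}
By Lemma \ref{lem2.4}, we may assume that $g=\mu\circ f$, where
$f\colon X\to S$ is prepared and $E:=\mu^{-1}(t)=\sum E_j$ is contained
in $D$. By rationality, $E$ is a tree of smooth rational curves. Put
$$
\mathcal H:=R^1f_*\mathbb Z,\qquad
\mathcal P:=R^1f_*\mathcal O_X^*,\qquad
\mathcal P^0:=\operatorname{Ker}(\mathcal P\to R^2f_*\mathbb Z).
$$
We write $\mathcal P$ additively. The exponential sequence and Theorem
\ref{thm2.5} give
\begin{equation}\label{eq5.1}
0\to\mathcal H\to\lambda^{-1}\to\mathcal P^0\to0.
\end{equation}
Here and below, $H^q(E,\cdot)$ is the direct limit of the cohomology
groups of the neighborhoods of $E$. We will construct a section of
$\mathcal P$ of positive degree over $S\setminus E$.

\setcounter{step}{0}
\begin{step}\label{step1}
We show that $H^1(E,\mathcal P^0)\to H^2(E,\mathcal H)$ is injective.

Theorem \ref{thm2.5} (2) and Theorem \ref{thm2.6} (2) give
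$R^1\mu_*(\omega_S\otimes\lambda)=0$. Since
$\omega_S\otimes\lambda=f_*\omega_X$, the assumption on $3$-forms gives
$\mu_*(\omega_S\otimes\lambda(kE))=\mu_*(\omega_S\otimes\lambda)$ for
all $k\geq1$. Therefore
$$
H^0\bigl(kE,\omega_S\otimes\lambda(kE)\otimes\mathcal O_{kE}\bigr)=0.
$$
By Serre duality, $H^1(kE,\lambda^{-1}\otimes\mathcal O_{kE})=0$. The
theorem on formal functions yields $R^1\mu_*\lambda^{-1}=0$. Now use
\eqref{eq5.1}.
\end{step}

\begin{step}\label{step2}
We define an obstruction class $\eta\in H^1(E,\mathcal P^0)$.

After shrinking $T$, there is a finite set $\Sigma\subset E$
containing the singular points of $D$ such that every stratum of
$f^{-1}(D)$ is smooth over $D\setminus\Sigma$. The preimage of a small
disc transversal to $D\setminus\Sigma$ is a smooth surface. The
weighted dual graph of its special fiber $\sum n_lG_l$ is locally
constant along $D\setminus\Sigma$. We call a line bundle on $X_U$
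{\em balanced} if, for each $s\in U\setminus\Sigma$, it has the same
degree on all irreducible components of $f^{-1}(s)$.

Balanced line bundles of positive degree exist near every point of
$E$. To see this, take a line bundle $L$ of degree $e>0$, which exists
because $f$ is locally Moishezon. For each local branch of $D$,
Zariski's lemma gives unique rational numbers $x_l$ with $\sum x_l=0$
and
$$
\Bigl(L+\sum_l x_lG_l\Bigr)\cdot G_{l'}=\frac{e}{\sum_l n_l}
\quad\text{for all } l'.
$$
By uniqueness they are invariant under the monodromy along the branch.
So they are the coefficients of a vertical $\mathbb Q$-divisor. We add
these divisors to $L$ and clear denominators.

Cover $E$ by finitely many open sets $U_a$ carrying balanced line
bundles $L_a$ of a common degree $d>0$, so that
$U_a\cap U_b\cap\Sigma=\emptyset$ for $a\neq b$. Then
$L_a\otimes L_b^{-1}$ has degree zero on each component of each fiber
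over $U_a\cap U_b$. These fibers are curves, so this line bundle gives
a section of $\mathcal P^0$. Hence the $L_a$ define a section $c$ of
$\mathcal P/\mathcal P^0$. Let $\eta$ be its coboundary.
\end{step}

\begin{step}\label{step3}
We compute $H^2(E,\mathcal H_{\mathbb Q})=\bigoplus_j
H^2(E_j,\mathcal H_{\mathbb Q})$.

Let $E_j'$ be $E_j$ minus the other components of $D$, and let
$T_j\in SL_2(\mathbb Z)$ be the monodromy around $E_j$. By Theorem
\ref{thm2.5} (1), $\mathcal H_{\mathbb Q}|_{E_j'}$ is the local system
of $T_j$-invariant vectors. The group
$H^2(E_j,\mathcal H_{\mathbb Q})=H_c^2(E_j',\mathcal H_{\mathbb Q})$ is
its space of coinvariants. Let $I$ be the set of $j$ for which this
group is non-zero.

For $j\in I$ the local system is trivial. This is clear in rank one.
In rank two, we have $T_j=1$, and the period map $\tau$ extends across
$E_j'$. By self-duality there is an invariant vector. So in a suitable
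basis the monodromy along $E_j'$ is unipotent and acts by
$\tau\mapsto\tau+n$. The function $e^{2\pi i\tau}$ is bounded and
holomorphic on $E_j'$, hence constant. Thus $\tau$ is constant and the
monodromy is trivial.

By Theorem \ref{thm2.5} (1) again, $\mathcal H_{\mathbb Q}$ is constant
on the whole of $E_j$ for $j\in I$. Let $F$ be a connected component
of $\bigcup_{j\in I}E_j$. Since $F$ is simply connected,
$\mathcal H_{\mathbb Q}|_F$ is a constant sheaf $\Lambda_F$, of rank
one or two. We obtain
\begin{equation}\label{eq5.2}
H^2(E,\mathcal H)\otimes\mathbb Q
=\bigoplus_FH^2(F,\mathbb Q)\otimes\Lambda_F.
\end{equation}
\end{step}

\begin{step}\label{step4}
We remove the obstruction outside $E$.

Let $E_j\subset F$ and $\gamma\in H^0(F,\mathcal H)$. The section
$\gamma$ extends to a neighborhood of $F$. Refine the cover so that
each $U_a$ meeting $E_j$ lies in this neighborhood and carries an
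equation $s_{j,a}$ of $E_j$. Put
$$
e_{j,a}(\gamma):=\frac{\log s_{j,a}}{2\pi i}\,\gamma\bmod\mathcal H
\ \in\ \mathcal P^0(U_a\setminus E_j).
$$
If $U_a\cap E_j=\emptyset$, put $e_{j,a}(\gamma):=0$. The differences
$e_{j,a}(\gamma)-e_{j,b}(\gamma)$ extend to $U_a\cap U_b$ and define a
class $\theta_j(\gamma)\in H^1(E,\mathcal P^0)$. Up to sign, its image
in \eqref{eq5.2} is $c_1(\mathcal O_S(E_j))|_F\otimes\gamma$.

The intersection matrix of $F$ is negative definite. So these images
span \eqref{eq5.2}. By Step \ref{step1}, there are an integer $N>0$
and sections $\gamma_j$ such that
\begin{equation}\label{eq5.3}
N\eta=\sum_{j\in I}\theta_j(\gamma_j).
\end{equation}
After refining the cover and shrinking $T$, we can therefore lift $Nc$
to sections $\ell_a\in\mathcal P(U_a)$ for which
\begin{equation}\label{eq5.4}
\ell:=\ell_a-\sum_{j\in I}e_{j,a}(\gamma_j)
\end{equation}
does not depend on $a$. This is a section of $\mathcal P$ of degree
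$Nd$ over $S\setminus E=T\setminus t$.
\end{step}
Lemma \ref{lem4.2} now gives $Z$.
\end{proof}

\section{Minimal model program for elliptic threefolds}\label{sec6}

Here we prove Theorem \ref{thm1.1} apart from the last sentence of
(c), which is left to Section \ref{sec7}.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We may assume that $X$ maps holomorphically to the base. Take a
prepared fibration $f\colon\widetilde X\to S_0$ as in Lemma
\ref{lem2.4}, define $\Delta_0$ by \eqref{eq2.1}, and let
$X_0\to S_0$ be given by Lemma \ref{lem3.4}. Theorem \ref{thm2.6} (1)
gives the lower row of the diagram. Each $(S_i,\Delta_i)$ is klt, so
$S_i$ has rational singularities.

Fix a sufficiently divisible $m$. Put
$\mathcal M_0:=(f_*\omega_{\widetilde X}^m)^{**}$ and
$\mathcal M_{i+1}:=(\varphi_{i*}\mathcal M_i)^{**}$. Then
$\mathcal M_i\simeq\mathcal O_{S_i}(m(K_{S_i}+\Delta_i))$ is
invertible, and
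\begin{equation}\label{eq6.1}
\mathcal M_i=\varphi_i^*\mathcal M_{i+1}\otimes
\mathcal O_{S_i}(a_iC_i)\quad\text{with } a_i>0.
\end{equation}

\setcounter{step}{0}
\begin{step}
Suppose that we have a standard fibration $f_i\colon X_i\to S_i$ with
$\omega_{X_i}^{[m]}=f_i^*\mathcal M_i$. We construct $X_{i+1}$.

Let $(T,t)$ be the germ of $S_{i+1}$ at $t_i$, and let $\sigma$
generate $\mathcal M_{i+1}$ on $T$. By \eqref{eq6.1}, $\sigma$ is a
section of $\omega_{X_i}^{[m]}$ over $T$ with no zeros over
$T\setminus t$. It is integrable because $X_i$ is log terminal. Let
$\rho$ be a holomorphic $3$-form over $T\setminus t$. Then
$\rho^m=u\sigma$ for a holomorphic function $u$ on $T\setminus t$,
which extends to $T$ by normality. So $\rho$ is square integrable and
extends to any resolution of $X_i$ over $T$.

Theorem \ref{thm5.1} gives a projective fibration $Z\to T$ that is
bimeromorphic to $X_i$ over $T\setminus t$. If $X_i$ is Moishezon over
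$T$, we choose $Z$ bimeromorphic to $X_i$ over all of $T$. The form
$\sigma$ satisfies the assumptions of Lemma \ref{lem3.2} on a
resolution of $Z$. So we get a standard fibration $Y\to T$ on which
$\sigma$ generates $\omega_Y^{[m]}$. By Lemma \ref{lem3.3}, $X_i$ and
$Y$ are isomorphic over $T\setminus t$. We glue $Y$ to
$X_i\setminus f_i^{-1}(C_i)$. The result is a standard fibration
$X_{i+1}\to S_{i+1}$ with
$\omega_{X_{i+1}}^{[m]}=f_{i+1}^*\mathcal M_{i+1}$.
\end{step}

\begin{step}
We compare the canonical rings. A section of $\mathcal M_0^r$ is an
$rm$-canonical form on $\widetilde X$ that is holomorphic outside the
divisors lying over points of $S_0$. These divisors are exceptional
over $X$. Together with \eqref{eq6.1}, this gives
$$
H^0(X,\omega_X^{rm})=H^0(S_i,\mathcal M_i^r)
=H^0(X_i,\omega_{X_i}^{[rm]})
$$
for all $i$ and $r$. A pluricanonical form on a dense Zariski open set
is regular on a normal model if and only if its $m$-th power is. So
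the canonical rings agree in every degree.

In particular, $\kappa(X)=\kappa(S^*,K_{S^*}+\Delta_k)$. The two
outcomes in Theorem \ref{thm2.6} (1) give (i) and (ii). \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
If $a(X)=3$, we use the minimal model and abundance theorems for
projective threefolds. If $a(X)=2$, the algebraic reduction is an
elliptic fibration over a projective surface (see
\cite[Theorem 12.4]{ueno}), and Theorem \ref{thm1.1} applies.
\end{proof}

\section{Hopf steps}\label{sec7}

We look more closely at the proof of Theorem \ref{thm5.1} and keep its
notation.

\begin{lem}\label{lem7.1}
If every irreducible component of $f^{-1}(E)$ is Moishezon, then
$g\colon X\to T$ is Moishezon.
\end{lem}

\begin{proof}
First let $E_j\subset F$ with $\Lambda_F$ of rank two. The Kodaira type
over a general point of $E_j$ is ${}_mI_0$. So exactly one component
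$V$ of $f^{-1}(E_j)$ is an elliptic surface $f_V\colon V\to E_j$. The
restriction $\mathcal H_{\mathbb Q}|_{E_j}\to R^1f_{V*}\mathbb Q$ is an
isomorphism outside a finite set. Hence it induces an isomorphism on
$H^2$.

The section $c$ restricts to a section $c_V$ of $R^2f_{V*}\mathbb Z$.
By assumption $V$ is projective. After subtracting a rational multiple
of an ample class, $c_V$ has degree zero on the fibers. By Zariski's
lemma, it is then the class of a vertical $\mathbb Q$-divisor. So a
multiple of $c_V$ is the class of a line bundle on $V$, and the
coboundary of $c_V$ is torsion. By naturality, the $E_j$-component of
$\eta$ in \eqref{eq5.2} vanishes. This holds for all $E_j\subset F$, so
we may take $\gamma_j=0$ in \eqref{eq5.3} for all of them.

Next let $E_j\subset F$ with $\Lambda_F$ of rank one. Then $T_j$ is
unipotent and non-trivial. Near a point of $E_j\setminus\Sigma$, the
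lattice $\mathcal H\subset\lambda^{-1}$ is generated off $E_j$ by an
invariant vector $\gamma_0$ and by
$$
\Bigl(\frac{n}{2\pi i}\log s_{j,a}+h\Bigr)\gamma_0,
$$
where $n>0$ and $h$ is holomorphic across $E_j$. Hence
$n\,e_{j,a}(\gamma_j)=-h\gamma_j$ extends across $E_j$ as a section of
$\mathcal P^0$.

Replace $\ell$ and the $\ell_a$ by a common multiple. By \eqref{eq5.4},
$\ell$ is then given by a line bundle near each point of
$S\setminus\Sigma$. So the map $\phi$ of Lemma \ref{lem4.2} is
meromorphic over $S\setminus\Sigma$. Near $s\in\Sigma$, let $\phi_a$ be
the meromorphic map attached to $\ell_a$ by Lemma \ref{lem4.1}. The
difference $\phi-\phi_a$ is constant on general fibers. So it comes
from a meromorphic map from a punctured neighborhood of $s$ to
$W\subset T\times\mathbb P^2$. This map extends across $s$ by Levi's
theorem. Thus $\phi$ is meromorphic on $X$, and Lemma \ref{lem4.2}
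applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1.1}]
Suppose that $\psi_i$ is not bimeromorphic. By our choice of $Z$, the
threefold $X_i$ is not Moishezon over the germ of $S_{i+1}$ at $t_i$.
By Lemma \ref{lem7.1}, some model of $X_i$ contains a non-Moishezon
surface over $t_i$. This surface is not exceptional over $X_i$. So it
is bimeromorphic to a component $V$ of $f_i^{-1}(C_i)$.

Since $V$ is non-Moishezon and dominates $C_i$, its general fibers
consist of elliptic curves. Thus $f_i$ has type ${}_rI_0$ over a
general point of $C_i$ for some $r\geq1$, and $f_i^*C_i=rV$. On the
normalization $V^\nu$, adjunction gives
$$
K_{V^\nu}+\mathrm{Diff}\sim_{\mathbb Q}
f_i^*\bigl(K_{S_i}+\Delta_i+\tfrac1rC_i\bigr)\big|_{V^\nu},
\qquad\mathrm{Diff}\geq0.
$$
The divisor in parentheses has negative degree on $C_i$. So a
resolution of $V$ is a non-algebraic elliptic surface of Kodaira
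dimension $-\infty$. By Kodaira's classification, it is a blow-up of a
Hopf surface (see \cite[Chapters V and VI]{bhpv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Assume (1), and let $X'$ be such a model. A divisor on $X$ that is
bimeromorphic to a Hopf surface is also a divisor on $X'$. Since $X$
and $X'$ have the same pluricanonical forms, it is not in the stable
base locus of $K_X$. This gives (2).

Suppose that (3) fails, and let $\psi_i$ be the first Hopf step. Then
$X_i$ is bimeromorphic to $X$, so $f_i^{-1}(C_i)$ corresponds to a
divisor on $X$. By \eqref{eq6.1}, every pluricanonical form vanishes
along it. So (2) fails.

Assume (3). Then $X^*$ is bimeromorphic to $X$. By (d), some
$\omega_{X^*}^{[m]}$ is generated by forms that are holomorphic on a
resolution. So $X^*$ has canonical singularities, which gives (1).
\end{proof}

\section{Contraction theorem for Hopf hypersurfaces}\label{sec8}

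We approximate a neighborhood of $H$ to finite order by a model in
which the surgery is visible. We then show that the error extends
across the new curve.

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Put $M:=\mathbb C^n\setminus0$. The infinite cyclic cover of a tubular
neighborhood of $H$ contains $M$. Let $M_k$ be the $k$-th infinitesimal
neighborhood of $M$ in this cover, and let $N$ be its normal bundle.

\setcounter{step}{0}
\begin{step}\label{step8.1}
We show by induction that
$M_k\simeq M\times\operatorname{Spec}\mathbb C[w]/(w^{k+1})$,
compatibly with the given trivialization of $N$.

Under such an isomorphism, the deck transformation becomes a map
$\Phi(z,w)$ that is polynomial in $w$. Its coefficients are holomorphic
on $M$, hence on $\mathbb C^n$. The obstruction to extending the
isomorphism to order $k+1$ is a class $\xi\in H^1(M,\mathcal V)$. Here
$\mathcal V=T_M\otimes N^{-1}$ if $k=0$, and
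$\mathcal V=T_X|_M\otimes N^{-k-1}$ if $k\geq1$. In both cases
$\mathcal V$ is a trivial bundle. The deck transformation of $M_k$
lifts both to $M_{k+1}$ and to the trivial thickening. So $\xi$ is
invariant.

If $n\geq3$, then $H^1(M,\mathcal O_M)=0$. Let $n=2$. Integration over
a sphere pairs $\xi$ with the holomorphic sections $\alpha$ of
$\mathcal V^*\otimes\omega_M$. These pairings give the Laurent
coefficients of $\xi$, so they determine it. The action of $\gamma$ on
$\mathcal V^*\otimes\omega_M$ extends to $\mathbb C^2$. Its eigenvalues
at $0$ have the form
$$
\zeta\,\beta^{-k-1}\det d\gamma_0,
$$
where $\zeta$ is $\beta$ or an eigenvalue of $d\gamma_0$. They all have
modulus less than one. So $(\gamma^\nu)^*\alpha\to0$ uniformly on
compact sets as $\nu\to\infty$. By invariance,
$\langle\xi,\alpha\rangle=\langle\xi,(\gamma^\nu)^*\alpha\rangle\to0$.
Hence $\xi=0$.
\end{step}

\begin{step}
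We construct the model. Fix a large $k$, to be specified below, and
regard $\Phi$ as a biholomorphic germ at $0\in\mathbb C^{n+1}$. It is
hyperbolic with stable manifold $\{w=0\}$. Its unstable manifold is a
holomorphic curve $z=h(w)$. After the change $z\mapsto z-h(w)$, this
curve is $\{z=0\}$ and the linear part of $\Phi$ is
$(d\gamma_0,\beta)$. Choose a norm in which $d\gamma_0$ is a
contraction. On a small set $V=\{\|z\|<r,\ |w|<r\}$ we have
$$
\|z\circ\Phi\|\leq c\|z\|,\qquad |w\circ\Phi|\geq b|w|,
$$
where the constants $c<1<b$ do not depend on $k$. Identify $x$ with
$\Phi(x)$ whenever both lie in $V$. By these inequalities,
$$
Y:=(V\setminus\{z=0\})/\Phi\quad\text{and}\quad
Y^+:=(V\setminus\{w=0\})/\Phi
$$
are complex manifolds. The first contains $H$. The second contains the
elliptic curve $\Gamma=\{z=0\}/\Phi$. We have
$Y\setminus H=Y^+\setminus\Gamma$. An orbit is close to $H$, or to
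$\Gamma$, exactly when it passes close to $0$. So neighborhoods of $H$
and of $\Gamma$ correspond.
\end{step}

\begin{step}
By Step \ref{step8.1}, the $k$-th infinitesimal neighborhoods of $H$ in
$X$ and in $Y$ are isomorphic. Extend this isomorphism to a
diffeomorphism of neighborhoods. The complex structure of $X$ then
lifts to a $\Phi$-invariant complex structure $J$ such that $J-J_0$
vanishes to order $k$ along $\{w=0\}$. Here $J_0$ is the standard
structure. Fix $l\geq2n+3$. We claim that, for large $k$, the tensor
$J-J_0$ extends by zero across $\{z=0\}$ as a tensor of class $C^l$.

A point $x\in V$ with small $z(x)\neq0$ is of the form $\Phi^\nu(x_0)$,
where $z(x_0)$ lies in a fixed compact shell and
$|w(x_0)|\leq rb^{-\nu}$. Moreover, $\nu\to\infty$ as $z(x)\to0$. In
particular $J$ is defined at $x$. The derivatives of $J-J_0$ of order
at most $l$ are $O(b^{-(k-l)\nu})$ at $x_0$.

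For small $r$, the maps $\Phi^{\pm1}$ have a Lipschitz constant
$\Lambda>1$ that depends only on the linear part. So $\Phi^\nu$ and
$\Phi^{-\nu}$ are bounded on balls of radius comparable to
$\Lambda^{-\nu}$ about $x_0$ and $x$, respectively. By Cauchy's
estimates and the chain rule, the derivatives of $J-J_0$ of order at
most $l$ at $x$ are
$$
O\bigl(\Lambda_l^\nu\,b^{-(k-l)\nu}\bigr),
$$
where $\Lambda_l$ depends only on $\Lambda$ and $l$. We choose $k$ with
$b^{k-l}>\Lambda_l$. Then these derivatives tend to zero as
$z(x)\to0$, and the claim follows.

Thus $J$ defines an almost complex structure of class $C^l$ near
$\Gamma$ in $Y^+$. Its Nijenhuis tensor vanishes by continuity. So it
is a complex structure by \cite{nn}. Since $J=J_0$ along $\Gamma$, this
curve is still an elliptic curve. We glue this neighborhood to
$X\setminus H$ and obtain $X^+$. \qedhere
\end{step}
\end{proof}

\begin{rem}
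Let $X$ be a compact smooth threefold with $mK_X\sim\sum a_iH_i$, where
$a_i>0$ and the $H_i$ are disjoint primary Hopf surfaces. Every line
bundle on $H_i$ is flat, and $K_{H_i}$ has multiplier
$(\det d\gamma_0)^{-1}$. The normal bundle $N_i$ satisfies
$N_i^{m+a_i}\simeq K_{H_i}^m$. So Theorem \ref{thm1.4} applies to each
$H_i$ and produces a compact manifold $X^+$ with $mK_{X^+}\sim0$.
\end{rem}

\section{Appendix:~Examples}\label{sec9}

The first example is a classical construction. It shows that Hopf
steps cannot be avoided. We put $A:=\mathbb C^*/\langle2\rangle$.

\begin{ex}\label{ex9.1}
Let $T$ be a smooth projective surface with $K_T$ ample, and let
$\mu\colon S\to T$ be the blow-up of a point, with exceptional curve
$C$. Remove the zero section from the total space of $\mathcal O_S(C)$
and divide by multiplication by $2$. We get a principal $A$-bundle
$f\colon X\to S$ with $K_X=f^*(\mu^*K_T+C)$. So $\kappa(X)=2$.

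The surface $H=f^{-1}(C)$ is
$(\mathbb C^2\setminus0)/\langle2\rangle$, and its only curves are
fibers of $f$. Hence $K_X$ has non-negative degree on every curve of
$X$. But $H$ lies in the stable base locus. So the abundance theorem
in the form of \cite[Theorem 1.2]{fujino-C} fails for $X$. By Theorem
\ref{thm1.3}, no bimeromorphic model of $X$ with canonical
singularities has semi-ample canonical divisor. One Hopf step turns
$X$ into $T\times A$.
\end{ex}

The second example explains the log terminal singularities in Theorem
\ref{thm1.1}.

\begin{ex}
Let $T$ be a singular projective surface with $K_T$ ample whose
singular points are all of type $\frac13(1,1)$. Let $\mu\colon S\to T$
be the minimal resolution, with reduced exceptional divisor $C$. The
space $\operatorname{Specan}\bigoplus_{k\in\mathbb Z}
\mathcal O_S(\lfloor kC/3\rfloor)$ is a smooth Seifert
$\mathbb C^*$-bundle. Let $f\colon X\to S$ be its quotient by
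$\langle2\rangle$. Then
$$
K_X\sim_{\mathbb Q}f^*\bigl(K_S+\tfrac23C\bigr)
=f^*\bigl(\mu^*K_T+\tfrac13C\bigr).
$$
The complement of $f^{-1}(C)$ is $T_{\rm reg}\times A$. Replacing the
surfaces over $C$ by curves gives $T\times A$. This threefold has the
same canonical ring as $X$. It is log terminal but not canonical.
\end{ex}

\end{document}
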